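\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}{Q^{\uparrow}}
\newcommand{\dn}{Q^{\downarrow}}

\title{Optimal Consensus Times of Linear Threshold Dynamics\\ on Directed Weighted Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ binary agents on a directed weighted network who revise their states at random times by a linear threshold rule, under a time-varying external field. Arditti, Como, Fagnani, and Vanelli characterized when consensus is reached for every field ranging in a hyper-rectangle. Their argument bounds the expected consensus time by $n^{n+1}$. We extend the characterization to arbitrary ranges and determine the worst-case consensus time. Under a constant field, every network reaches an equilibrium in expected time at most $2n^2$, whatever its weights, and this order is optimal. If the field switches with dwell time $L\ge1$, the worst-case expected consensus time is $n^2(1+n/L)^{\Theta(n)}$, up to constant factors. With unrestricted switching it is $n^{(1+o(1))n}$. The main tool is a commutation inequality between upward and downward revisions, which holds in every finite super-modular game with totally ordered action sets.
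\end{abstract}

\section{Introduction}
A guarantee that a network system eventually settles is most useful when it holds in an uncertain environment and comes with an estimate of the time required. These two demands can conflict. A disturbance that is unable to prevent convergence may still be able to postpone it beyond any horizon of interest.

This paper studies the conflict for linear threshold dynamics (LTD), a basic model of social contagion \cite{Granovetter,Morris}. Each agent holds one of two states and, from time to time, adopts the one favored by a weighted vote of her neighbors, corrected by an external field. For a constant field, this is the best response process of a network coordination game, and that game is super-modular \cite{Topkis,MR}.

Our starting point is the main theorem of Arditti, Como, Fagnani, and Vanelli \cite{ACFV}. It states that, if the field ranges in a hyper-rectangle on which the network is \emph{indecomposable}, then consensus is reached with probability $1$, however the field varies. The proof finds an improvement path of length at most $n$ that is valid for all fields in the hyper-rectangle. The dynamics follows this path with probability at least $n^{-n}$. The resulting bound on the expected consensus time is $n^{n+1}$, even for a constant field. We improve this theorem in three ways:
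\begin{itemize}
\item the range of the field may be any set, and indecomposability at each of its points is necessary and sufficient for robust consensus;
\item for a constant field the expected time is at most $2n^2$, which is optimal up to a constant factor;
\item for a field with dwell time $L$ we prove upper and lower bounds of the same form for all $L$. They show that consensus is guaranteed in polynomial time exactly when $L$ is at least of order $n^2/\ln n$.
\end{itemize}

For symmetric weights, convergence times can be bounded through a potential function \cite{GFP}. Such bounds depend on the weights, and directed networks have no potential in general. Short paths to equilibrium exist in all binary super-modular games \cite{ACFV,Neary}, and a suitably designed sequence of $O(n^3)$ revisions brings every monotone Boolean network to rest \cite{AGRS}. Short paths do not by themselves make random revisions fast, as the exponential example of \cite{HKLS} for a different opinion model shows. Mossel \cite{Mossel} finds the order of the consensus time for monotone rules in a fully mixed population, where neighbors are sampled afresh at each revision and the dynamics reduces to a birth-and-death chain. We know of no earlier polynomial bound for random revisions on an arbitrary fixed directed network.

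Our upper bounds rest on the following observation: an upward revision followed by a downward one never ends lower than the same two revisions in the opposite order. For completed upward and downward cascades, this inequality appears in \cite[Proposition 2]{ACFV} and \cite[Theorem 1]{Neary}. We use it for single revisions, where it gives a sign to a commutator of Markov generators. It follows that a system that remains active for a long time must be very sensitive to a small bias in favor of upward revisions. This is in the spirit of Hirsch's theorem that cooperative differential equations have no attracting cycles \cite{Hirsch}. We then bound the sensitivity by two standard tools, the semigroup interpolation of Bakry and \'Emery \cite{BGL} and an entropy estimate for a change of measure \cite{KL}.

Section \ref{sec:main} introduces the model and states the main results. Section \ref{sec:games} proves the key estimates for general super-modular games. Section \ref{sec:robust} applies them to time-varying fields, and Section \ref{sec:conclusion} concludes. The two lower bounds are proved in the Appendices. Statements of \cite{ACFV} are numbered as in its arXiv version.

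\subsection{Notation}
Vectors and functions are compared entry-wise, $|h|$ is the entry-wise absolute value, and $\one$ is the all-one vector. We write $N_\mu$ for a Poisson random variable of mean $\mu$. We use the bounds $(k/e)^k\le k!\le k^k$ and
\begin{equation}\label{eq:poisson}
e^{-\mu}\frac{\mu^k}{k!}\le\P(N_\mu\ge k)\le\frac{\mu^k}{k!}\,,\qquad \P(N_\mu\le\mu/4)\le e^{-\mu/4}\,.
\end{equation}

\section{Problem statement and main results}\label{sec:main}
We adopt the model of \cite{ACFV}. A network $\mc G$ consists of a set $\mc V$ of $n\ge2$ agents and a nonnegative matrix $W\in\R^{\mc V\times\mc V}$ with zero diagonal. We put $w=W\one$. Configurations are vectors $x$ in $\{\pm1\}^{\mc V}$, and agent $i$ is called positive or negative according to the sign of $x_i$. The configurations $\pm\one$ are the \emph{consensus} configurations, and all others are \emph{co-existent}.

A \emph{signal} is a deterministic Borel map $h:[0,\infty)\to\R^{\mc V}$. The agents have independent rate-$1$ Poisson clocks. When the clock of agent $i$ ticks at time $t$, she sets $X_i(t)$ to the sign of
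\[
(WX(t^-))_i+h_i(t)\,,
\]
and keeps her state if this number is zero. One unit of time thus corresponds to $n$ revisions on average. The \emph{consensus time} is
\[
\tau=\inf\{t\ge0:\,X(t)\in\{\pm\one\}\}\,.
\]

\begin{definition}
For $h$ in $\R^{\mc V}$, a configuration $x$ is an \emph{equilibrium} if $x_i((Wx)_i+h_i)\ge0$ for every $i$. The network is \emph{$h$-indecomposable} if it has no co-existent equilibrium for $h$.
\end{definition}

This is equivalent to the definition by partitions of the node set \cite[Proposition 4]{ACFV}. Likewise, the $(h^-,h^+)$-indecomposability assumed in \cite[Theorem 1]{ACFV} is equivalent to $h$-indecomposability for all $h^-\le h\le h^+$ \cite[Theorem 3]{ACFV}.

In our examples the weights are integers. Let $w_i^+(x)$ be the total weight that $i$ gives to positive agents. We say that $i$ has \emph{threshold} $\vartheta_i$ if $h_i=w_i+1-2\vartheta_i$, so that
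\begin{equation}\label{eq:threshold}
(Wx)_i+h_i=2\big(w_i^+(x)-\vartheta_i\big)+1\,.
\end{equation}
For integer $\vartheta_i$, a revising agent becomes positive if $w_i^+(x)\ge\vartheta_i$ and negative otherwise. Agent $i$ \emph{copies} agent $j$ if her only link goes to $j$ and $h_i=0$.

\begin{example}\label{ex:cycle}
On a directed cycle, let each agent copy her predecessor. This network is $0$-indecomposable. If the positive agents form an arc, they continue to do so. The length of the arc increases by one at rate $1$ and decreases by one at rate $1$, until it equals $0$ or $n$. From length $k$ we get $\E\tau=k(n-k)/2$, which equals $\frac12\lfloor n^2/4\rfloor$ for $k=\lfloor n/2\rfloor$.
\end{example}

\begin{example}\label{ex:rings}
Let $n\ge4$ and $m=\lfloor n/4\rfloor$. Take two directed rings, each with positions $1,\dots,2m$, and let the other $n-4m$ agents copy a fixed ring agent. Positions $1$ and $m+1$ of each ring are its first and second \emph{gates}. Every other ring agent copies her predecessor. A gate gives weight $2m+1$ to her predecessor and weight $1$ to each agent of the other ring.

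A ring is \emph{free} if both its gates have threshold $2m+1$. It then evolves as in Example \ref{ex:cycle}. It is \emph{held} if its first gate has threshold $1$ and its second gate has threshold $4m+1$. As long as the other ring is not unanimous, the first gate of a held ring then becomes positive whenever she revises, and the second gate becomes negative.

For $k=1,2$, let $h^{(k)}$ be the field for which ring $k$ is free and the other ring is held. At an equilibrium for $h^{(k)}$, the free ring is unanimous. If it is positive, so is the first gate of the held ring, and positivity propagates around that ring. If it is negative, the same happens starting from the second gate. Hence the network is $h^{(k)}$-indecomposable for $k=1,2$.

Call a ring \emph{split} if exactly its positions $1,\dots,m$ are positive. Every hyper-rectangle containing $h^{(1)}$ and $h^{(2)}$ contains the field that holds both rings. For that field there is an equilibrium in which both rings are split. Therefore \cite[Theorem 1]{ACFV} does not apply to signals that switch between $h^{(1)}$ and $h^{(2)}$.
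\end{example}

Our first result places no condition on the shape of the range.

\begin{theorem}\label{thm:range}
Let $\mc G$ be a network and let $\mc H\subseteq\R^{\mc V}$ be nonempty. Then $\P(\tau<\infty)=1$ for all signals with values in $\mc H$ and all initial configurations if and only if $\mc G$ is $h$-indecomposable for every $h$ in $\mc H$. In that case, for all such signals and initial configurations:
\begin{enumerate}
\item[(i)] $\E\tau\le(2e)^n\,n!$;
\item[(ii)] if $|h|\le w$ for every $h$ in $\mc H$, then $X(t)=X(\tau)$ for all $t\ge\tau$;
\item[(iii)] if there is $a\in\{\pm1\}$ such that $w\ngeq ah$ for every $h$ in $\mc H$, then with probability $1$, $X(t)=a\one$ for all large $t$.
\end{enumerate}
\end{theorem}
\begin{proof} See Section \ref{sec:range}. \end{proof}

Theorem \ref{thm:range} contains the three convergence statements of \cite[Theorem 1]{ACFV}. The next result treats constant fields, and it does not require indecomposability.

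\begin{theorem}\label{thm:constant}
Consider any network with any constant field, and let $\sigma$ be the first time at which $X(t)$ is an equilibrium. For every initial configuration:
\begin{enumerate}
\item[(i)] $\P(\sigma>t)\le n^2/(2t)$ for $t>0$, and $\E\sigma\le2n^2$;
\item[(ii)] $\P(\sigma\le t)\ge\frac14\exp(-16n^2/t)$ for $t\ge4n$.
\end{enumerate}
\end{theorem}
\begin{proof} See Section \ref{sec:estimates}. \end{proof}

On an indecomposable network we have $\tau\le\sigma$, and so $\E\tau\le2n^2$. By Example \ref{ex:cycle}, the factor $2$ cannot be replaced by any constant below $1/8$.

To interpolate between Theorems \ref{thm:range} and \ref{thm:constant}, we use a standard notion from switched systems \cite{Liberzon}. A signal has \emph{dwell time} $L>0$ if it is piecewise constant and any two of its switching times are at least $L$ apart. By convention, $L=0$ allows every signal and $L=\infty$ allows only constant ones.

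\begin{definition}
The \emph{worst-case consensus time} $\mc T(n,L)$ is the supremum of $\E\tau$ over all networks $\mc G$ with $n$ agents, all initial configurations, and all signals with dwell time $L$ such that $\mc G$ is $h(t)$-indecomposable for every $t$.
\end{definition}

The function $\mc T(n,L)$ is nonincreasing in $L$. Our main result describes it for all $L$.

\begin{theorem}\label{thm:dwell}
There are absolute constants $c>0$ and $\lambda_0$ such that the following hold for $n\ge4$.
\begin{enumerate}
\item[(i)] For every $L$ in $[1,\infty]$,
\[
c\,n^2\Big(1+\frac nL\Big)^{cn}\le\mc T(n,L)\le8\,n^2\Big(1+\frac nL\Big)^{64n}\,.
\]
\item[(ii)] If $L\ge1$ and $\lambda=\ln(n/L)\ge\lambda_0$, then
\[
n\lambda-6n\ln\lambda\le\ln\mc T(n,L)\le n\lambda+14n\,.
\]
\item[(iii)] As $n\to\infty$, $\mc T(n,L)=n^{(1+o(1))n}$ uniformly for $L$ in $[0,1]$.
\end{enumerate}
The lower bounds in (ii) and (iii) are achieved by signals ranging in a hyper-rectangle that satisfies the hypotheses of \cite[Theorem 1 (ii)]{ACFV}.
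\end{theorem}
\begin{proof} See Section \ref{sec:dwell}. \end{proof}

By point (i), $\mc T(n,L)$ is of order $n^2$ if and only if $L=\Omega(n^2)$. It is polynomial in $n$ if and only if $L=\Omega(n^2/\ln n)$. Point (ii) gives the exact leading exponent, $\mc T(n,L)=(n/L)^{(1+o(1))n}$, whenever $1\le L=o(n)$. Point (iii) shows that the estimate implicit in \cite{ACFV} has the right exponent for rapidly switching fields, even when both consensus configurations are absorbing.

\section{Random revisions in super-modular games}\label{sec:games}
In this section the field is constant. The arguments use neither the linear form of the threshold rule nor binary actions, so we work in a more general setting.

\subsection{Monotone revision dynamics}
Let $\mc X=\prod_{i\in\mc V}\{0,\dots,k_i\}$ and $K=\sum_ik_i$. For each player $i$, let $\underline b_i\le\overline b_i$ be two nondecreasing maps from $\mc X$ to $\{0,\dots,k_i\}$ that do not depend on $x_i$. In the associated \emph{monotone revision dynamics}, player $i$ moves, at the ticks of her clock, to the point of $[\underline b_i(x),\overline b_i(x)]$ closest to $x_i$. Let $r(x)$ be the number of players with $x_i\notin[\underline b_i(x),\overline b_i(x)]$. We call $x$ a \emph{rest point} if $r(x)=0$.

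The LTD with a constant field is of this form, after relabeling the states $-1,+1$ as $0,1$. Take $\underline b_i=1$ exactly when $(Wx)_i+h_i>0$, and $\overline b_i=1$ exactly when $(Wx)_i+h_i\ge0$. Then $K=n$, and the rest points are the equilibria.

\begin{remark}\label{rem:games}
Consider a finite game with totally ordered action sets that is super-modular. This means that $u_i(a,x_{-i})-u_i(a',x_{-i})$ is nondecreasing in $x_{-i}$ whenever $a>a'$. If $a$ is a best response to $x_{-i}$, it is then at least as good as every $a'<a$ against any $y_{-i}\ge x_{-i}$. So the largest best response is nondecreasing. Taking it as both $\underline b_i$ and $\overline b_i$ gives a monotone revision dynamics whose rest points are Nash equilibria.
\end{remark}

Let $U_ix$ be obtained from $x$ by replacing $x_i$ with $\max\{x_i,\underline b_i(x)\}$. Let $D_ix$ be obtained by replacing $x_i$ with $\min\{x_i,\overline b_i(x)\}$. These maps are nondecreasing, and $D_ix\le x\le U_ix$. We say that $i$ \emph{can move up} at $x$ if $U_ix\ne x$, and \emph{can move down} if $D_ix\ne x$. At most one of the two occurs, and the move is then the revision of player $i$.

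\begin{lemma}\label{lem:commute}
For all players $i,j$ and all $x$ in $\mc X$:
\begin{enumerate}
\item[(i)] $U_iD_jx\le D_jU_ix$;
\item[(ii)] upward moves do not enlarge the set of players who can move down, and downward moves do not enlarge the set of players who can move up.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $i=j$, both sides equal the result of the revision of $i$, because $\underline b_i\le\overline b_i$ and neither depends on $x_i$. If $i\ne j$, only the entries $i$ and $j$ can differ. By monotonicity,
\[
(U_iD_jx)_i\le(U_ix)_i=(D_jU_ix)_i\,,\qquad(U_iD_jx)_j=(D_jx)_j\le(D_jU_ix)_j\,.
\]
(ii) If $D_jx=x$, then $U_ix=U_iD_jx\le D_jU_ix\le U_ix$, so $j$ cannot move down at $U_ix$. The other claim is symmetric.
\end{proof}

\subsection{A commutation inequality}
For $\psi:\mc X\to\R$, define
\[
\up\psi(x)=\sum_i\big(\psi(U_ix)-\psi(x)\big)\,,\qquad\dn\psi(x)=\sum_i\big(\psi(D_ix)-\psi(x)\big)\,.
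\]
The generator of the dynamics is $Q=\up+\dn$. We also put $A=\up-\dn$. The \emph{height} $\varphi(x)=\sum_ix_i$ is nondecreasing and satisfies
\begin{equation}\label{eq:height}
0\le\varphi\le K\,,\qquad A\varphi\ge r\,.
\end{equation}
Given a continuous function $\epsilon:[0,T]\to[0,1]$, consider the biased generators
\[
Q_s=Q+\epsilon(s)A=(1+\epsilon(s))\up+(1-\epsilon(s))\dn\,.
\]
Let $P_{s,t}$ be their transition operators: $P_{s,t}\psi(x)$ is the expectation of $\psi(X(t))$ given $X(s)=x$.

\begin{lemma}\label{lem:gradient}
For $0\le s\le t\le T$ we have $P_{0,s}AP_{s,t}\varphi\ge P_{0,t}\,r$.
\end{lemma}
\begin{proof}
The biased chain can be built by applying the maps $U_i$ and $D_i$ at independent Poisson times of rates $1+\epsilon(s)$ and $1-\epsilon(s)$, respectively. Use the same times for all initial states. Since the maps are nondecreasing, so is the function $P_{s,t}\varphi$.

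For every nondecreasing $\psi$, expanding the definitions and using Lemma \ref{lem:commute} (i) gives
\[
(\up\dn-\dn\up)\psi(x)=\sum_{i,j}\big(\psi(D_jU_ix)-\psi(U_iD_jx)\big)\ge0\,.
\]
Moreover, $Q_sA-AQ_s=QA-AQ=-2(\up\dn-\dn\up)$. By the Kolmogorov equations,
\[
\frac{d}{ds}P_{0,s}AP_{s,t}\varphi=P_{0,s}(Q_sA-AQ_s)P_{s,t}\varphi\le0\,.
\]
Hence $P_{0,s}AP_{s,t}\varphi\ge P_{0,t}A\varphi$, and \eqref{eq:height} completes the proof.
\end{proof}

\subsection{Decay of activity}\label{sec:estimates}
\begin{theorem}\label{thm:general}
Every monotone revision dynamics satisfies, from every initial state:
\begin{enumerate}
\item[(i)] $\E\,r(X(t))\le K^2/(2t)$ for $t>0$, and a rest point is reached in expected time at most $2K^2$;
\item[(ii)] if $\rho,T>0$ and $\rho T\ge4K$, then
\[
\P\big(r(X(T))<\rho\big)\ge\frac14\exp\Big(-\frac{16K^2}{\rho T}\Big)\,.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
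(i) We may assume that the initial state $x$ is not a rest point. Let $P_t=e^{tQ}$ and $R(t)=P_tr(x)$. Then $R(t)>0$, since the chain stays at $x$ up to time $t$ with positive probability. Define
\[
\Gamma\psi(y)=\big(Q(\psi^2)-2\psi\,Q\psi\big)(y)=\sum_i\Big[\big(\psi(U_iy)-\psi(y)\big)^2+\big(\psi(D_iy)-\psi(y)\big)^2\Big]\,.
\]
At most $r(y)$ of these differences are nonzero, so $A\psi\le\sqrt{r\,\Gamma\psi}$ by the Cauchy--Schwarz inequality. Lemma \ref{lem:gradient} with $\epsilon=0$, followed by Cauchy--Schwarz for $P_s$, gives
\[
R(t)^2\le R(s)\;P_s\Gamma(P_{t-s}\varphi)(x)\,,\qquad0\le s\le t\,.
\]
The last factor is the derivative in $s$ of $P_s\big[(P_{t-s}\varphi)^2\big](x)$. Divide by $R(s)$ and integrate over $[0,t]$. With $g(t)=\int_0^tds/R(s)$, we obtain
\[
R(t)^2g(t)\le\operatorname{Var}\varphi(X(t))\le K^2/4\,.
\]
Therefore $(\sqrt g)'=1/(2R\sqrt g)\ge1/K$. It follows that $\sqrt{g(t)}\ge t/K$, and so $R(t)\le K^2/(2t)$.

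In particular, from any state, $X(K^2)$ is a rest point with probability at least $1/2$. The Markov property gives the bound $2K^2$.

(ii) Put
\[
\delta(s)=\frac{2K}{\rho}\,\frac{s^2}{T^2}\,,\qquad\epsilon(s)=\delta'(s)\le\frac{4K}{\rho T}\le1\,,\qquad0\le s\le T\,.
\]
For $\theta$ in $[0,1]$, consider the chain started at $x$ with generators $Q+\theta\epsilon(s)A$. Let $\P^\theta$ be its law on $[0,T]$, let $P^\theta_{s,t}$ be its transition operators, and let $R_\theta(t)=P^\theta_{0,t}r(x)$. Note that $\P^0=\P$. By Duhamel's formula and Lemma \ref{lem:gradient},
\[
\frac{\partial}{\partial\theta}P^\theta_{0,t}\varphi(x)=\int_0^t\epsilon(s)\,P^\theta_{0,s}AP^\theta_{s,t}\varphi(x)\,ds\ge\delta(t)R_\theta(t)\,.
\]
Since $0\le\varphi\le K$, integration in $\theta$ yields
\begin{equation}\label{eq:average}
\int_0^1R_\theta(t)\,d\theta\le\frac{K}{\delta(t)}\,,\qquad0<t\le T\,.
\end{equation}
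Let $\overline\P=\int_0^1\P^\theta d\theta$, and let $F$ be the event $\{r(X(T))<\rho\}$. By \eqref{eq:average} at $t=T$ and Markov's inequality, $\overline\P(F)\ge1/2$.

We now use two standard facts on the relative entropy $H$; see \cite[Appendix 1]{KL}. First, suppose that the unit jump rates of a finite chain are changed to new time-dependent rates $u$. The relative entropy of the new path law with respect to the old one is then the expectation, under the new law, of the time integral of $\sum(u\ln u-u+1)$. The sum is over the jumps available from the current state. Second, for every event $F$,
\begin{equation}\label{eq:entropy}
\overline\P(F)\,\ln\frac1{\P(F)}\le H(\overline\P\,|\,\P)+\ln2\,.
\end{equation}
In our case there are $r(X(s))$ available jumps, each with $u=1\pm\theta\epsilon(s)$. Also, $u\ln u-u+1\le(u-1)^2$. By convexity of $H$ and \eqref{eq:average},
\[
H(\overline\P\,|\,\P)\le\int_0^1\!\!\int_0^T\epsilon(s)^2R_\theta(s)\,ds\,d\theta\le K\int_0^T\frac{\epsilon(s)^2}{\delta(s)}\,ds=\frac{8K^2}{\rho T}\,.
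\]
Then \eqref{eq:entropy} gives $\ln(1/\P(F))\le16K^2/(\rho T)+\ln4$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
Equilibria are absorbing, so $\sigma>t$ if and only if $r(X(t))\ge1$. Apply Theorem \ref{thm:general} with $K=n$, using Markov's inequality for (i) and $\rho=1$ for (ii).
\end{proof}

By Remark \ref{rem:games}, Theorem \ref{thm:general} also bounds by $2K^2$ the expected time to a Nash equilibrium under largest best responses, in every finite super-modular game with totally ordered action sets.

\section{Robust consensus under time-varying fields}\label{sec:robust}
We return to the LTD. The following dichotomy is essentially contained in the proof of \cite[Theorem 4 (i)]{ACFV}. We state it in the form that we need.

\begin{lemma}\label{lem:dichotomy}
Let $\mc G$ be $h$-indecomposable and let $x$ be a configuration. Under the field $h$, at least one of the following holds:
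\begin{enumerate}
\item[$(+)$] at every $y\ge x$ other than $+\one$, some agent can move up;
\item[$(-)$] at every $y\le x$ other than $-\one$, some agent can move down.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that both fail. Then there are $y'\le x\le y''$, with $y'\ne-\one$ and $y''\ne+\one$, such that nobody can move down at $y'$ and nobody can move up at $y''$. Starting from $y'$, make upward moves for as long as possible. By Lemma \ref{lem:commute} (ii), this ends at an equilibrium $z\ge y'$. Each $U_i$ is nondecreasing and fixes $y''$, so $z\le y''$. Thus $z$ is co-existent, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:range}}\label{sec:range}
If some $h$ in $\mc H$ has a co-existent equilibrium, then the dynamics started there with the constant signal $h$ never moves. This proves necessity. Assume from now on that $\mc G$ is $h$-indecomposable for every $h$ in $\mc H$.

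(i) Fix an interval $I=[t_0,t_0+1]$ and condition on $X(t_0)=x$. Let $I^+$ and $I^-$ be the sets of times $t$ in $I$ at which $(+)$ and $(-)$, respectively, hold for $x$ and $h(t)$. These are Borel sets, and they cover $I$ by Lemma \ref{lem:dichotomy}. By symmetry, assume that $I^+$ has measure $|I^+|\ge1/2$. Let $l\le n$ be the number of negative agents in $x$.

The ticks of all clocks form a rate-$n$ Poisson process with independent uniform labels in $\mc V$. With probability $e^{-n}(n|I^+|)^l/l!$, there are exactly $l$ ticks in $I$ and all of them lie in $I^+$. Condition on their times. If the first $j<l$ ticks have produced upward moves, then by $(+)$ the next one does so with probability at least $1/n$. Hence $+\one$ is visited during $I$ with probability at least
\[
e^{-n}|I^+|^l/l!\ge(2e)^{-n}/n!\,.
\]
This bound is uniform in $t_0$ and $x$, so $\E\tau\le(2e)^nn!$. In particular, the condition is sufficient.

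(ii) If $|h|\le w$, both consensus configurations are equilibria for $h$. Neither is therefore ever left.

(iii) Let $a=+1$, the other case being symmetric. For $h$ in $\mc H$, the configuration $-\one$ is not an equilibrium, so the only possible equilibrium is $+\one$. If nobody can move up at a configuration $y$, then by Lemma \ref{lem:commute} (ii) downward moves lead from $y$ to an equilibrium below $y$. Taking $y=+\one$ shows that $+\one$ is an equilibrium for every $h$ in $\mc H$, and hence is absorbing. Taking $y\ne+\one$ shows that $(+)$ holds for all $x$ and all $h$ in $\mc H$. The argument for (i), with $I^+=I$, now shows that $+\one$ is reached with probability $1$. \qed

\subsection{Proof of Theorem \ref{thm:dwell}}\label{sec:dwell}
We first prove the upper bounds.

\begin{proposition}\label{prop:upper}
The worst-case consensus time satisfies
\begin{align}
\mc T(n,L)&\le4n^2&&\text{if }L\ge n^2\,,\label{eq:u1}\\
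\mc T(n,L)&\le8L\exp(16n^2/L)&&\text{if }4n\le L<\infty\,,\label{eq:u2}\\
\mc T(n,L)&\le(e^{14}n/L)^n&&\text{if }0<L\le4n\,.\label{eq:u3}
\end{align}
\end{proposition}
\begin{proof}
Suppose that $\P(\tau\le L)\ge p$ for all constant fields $h$, all $h$-indecomposable networks, and all initial configurations. For a signal with dwell time $L$, every interval of length $2L$ contains an open interval of length $L$ without switches. The Markov property then gives $\mc T(n,L)\le2L/p$.

By Theorem \ref{thm:constant} (i), we can take $p=1/2$ when $L=n^2$. This proves \eqref{eq:u1}, since $\mc T$ is nonincreasing in $L$. Theorem \ref{thm:constant} (ii) proves \eqref{eq:u2} in the same way.

For \eqref{eq:u3}, let $T=L/2\le2n$ and $\rho=4n/T$. By Theorem \ref{thm:general} (ii), the configuration $x=X(T)$ satisfies $r(x)<\rho$ with probability at least $\frac14e^{-4n}$. Condition on such an $x$, and assume by symmetry that $(+)$ holds for it. Let $\mc D$ be the set of agents who can move down at $x$. With probability at least $e^{-\rho T}=e^{-4n}$, no agent of $\mc D$ revises during $(T,2T]$.

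Condition on this event too, which leaves the other clocks unaffected. By Lemma \ref{lem:commute} (ii), only upward moves occur during $(T,2T]$. By $(+)$, until $+\one$ is reached some agent can move up. She is negative, so she does not belong to $\mc D$. Upward moves thus occur at rate at least $1$, and at most $n$ of them are needed. By \eqref{eq:poisson}, they are completed in time with probability at least $\P(N_T\ge n)\ge e^{-2n}(T/n)^n$.

We can therefore take $p=\frac14e^{-10n}(L/2n)^n$. This gives $\mc T(n,L)\le8L(2e^{10}n/L)^n$, and \eqref{eq:u3} follows from $8L\le32n\le e^{3n}$.
\end{proof}

\begin{remark}
The proofs of \eqref{eq:u1} and \eqref{eq:u2} use only Theorem \ref{thm:general}. They therefore apply, with $K$ in place of $n$, to switching among arbitrary games as in Remark \ref{rem:games} on a common action space. The time $\tau$ is then replaced by the hitting time of any set that contains the Nash equilibria of all these games. This addresses, for slow switching, the extension to general super-modular games proposed at the end of \cite{ACFV}.
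\end{remark}

The lower bounds come from two constructions, one for slow switching and one for fast switching.

\begin{proposition}\label{prop:slow}
Let $n\ge4$, $m=\lfloor n/4\rfloor$, and $n\le L\le\infty$. Then
\[
\mc T(n,L)\ge\frac{m^2}{40}\exp\Big(\frac{m^2}{16L}\Big)\,.
\]
\end{proposition}
\begin{proof} See Appendix \ref{app:slow}. \end{proof}

\begin{proposition}\label{prop:fast}
There is an absolute constant $\lambda_0$ with the following property. Let $L\ge1$ and $\lambda=\ln(n/L)\ge\lambda_0$. Then there exist a network $\mc G$ with $n$ agents and a hyper-rectangle $\mc H$ such that $\mc G$ is $h$-indecomposable and $|h_i|<w_i$ for all $h\in\mc H$ and $i\in\mc V$. Moreover, for some initial configuration and some signal in $\mc H$ with dwell time $L$,
\[
\E\tau\ge\exp(n\lambda-6n\ln\lambda)\,.
\]
\end{proposition}
\begin{proof} See Appendix \ref{app:fast}. \end{proof}

We can now prove Theorem \ref{thm:dwell}. Point (ii) follows from \eqref{eq:u3} and Proposition \ref{prop:fast}. For $L\le1$, Theorem \ref{thm:range} (i) gives $\mc T(n,1)\le\mc T(n,L)\le(2e)^nn!$. Together with point (ii) at $L=1$, this proves point (iii).

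For the upper bound in point (i), use \eqref{eq:u1} if $L\ge n^2$. If $4n\le L\le n^2$, use \eqref{eq:u2} and $n/L\le2\ln(1+n/L)$. If $L\le4n$, use \eqref{eq:u3} and $e^{14}\le(5/4)^{63}\le(1+n/L)^{63}$.

For the lower bound in point (i), enlarge $\lambda_0$ if necessary. If $\lambda=\ln(n/L)\ge\lambda_0$, then point (ii) gives
\[
\mc T(n,L)\ge e^{n\lambda/2}\ge n^2(1+n/L)^{n/8}\,.
\]
Otherwise, $L'=\max\{L,n\}$ satisfies $L\le L'\le e^{\lambda_0}L$. Apply Proposition \ref{prop:slow} to $L'$, and use $m\ge n/8$ and $e^{n/L}\ge1+n/L$. This gives the claim with $c=e^{-\lambda_0}/2560$. \qed

\section{Conclusion}\label{sec:conclusion}
Indecomposability at each value of the field characterizes robust consensus of linear threshold dynamics, whatever the range of the field. The time required is governed by how often the field switches. In the worst case it is of order $n^2$ for a constant field, it is $n^2(1+n/L)^{\Theta(n)}$ for dwell time $L\ge1$, and it is $n^{(1+o(1))n}$ for unrestricted signals.

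Some finer questions are not settled here. For constant fields, the best constant in front of $n^2$ is only located between $1/8$ and $2$. When $L$ is between the orders $n$ and $n^2$, we determine the exponent up to a constant factor, and the lower bound uses a range that is not a hyper-rectangle. Finally, our signals are exogenous, as in \cite{ACFV}. We have not treated fields chosen in feedback from the state.

\appendices
\section{Proof of Proposition \ref{prop:slow}}\label{app:slow}
We say that a list of $k$ agents \emph{revises in order} during an interval $I$ if there are times $t_1<\dots<t_k$ in $I$ such that the clock of the $j$-th agent ticks at $t_j$. This event has probability $\P(N_{|I|}\ge k)$.

Let $y=m^2/(8L)$. If $y<3$, the claimed bound is at most $m^2\le\frac12\lfloor n^2/4\rfloor$, and it follows from Example \ref{ex:cycle}. Assume then that $y\ge3$. Take the network of Example \ref{ex:rings}, with both rings initially split. Let the signal alternate between $h^{(1)}$ and $h^{(2)}$ in phases of length $L$. Call a phase \emph{successful} if the free ring is never unanimous during it and the held ring is split at its end.

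Consider a phase at whose start the free ring is split. Until that ring becomes unanimous, its number of positive agents is $m+Z(t)$, where $Z$ is a random walk with rate $1$ in each direction. For $0\le\beta\le1$ we have $\E e^{\beta Z(L)}=e^{2L(\cosh\beta-1)}\le e^{2L\beta^2}$. Doob's inequality with $\beta=m/(4L)$ gives
\[
\P\Big(\max_{t\le L}|Z(t)|\ge m\Big)\le2e^{-y}\,.
\]
Suppose that the free ring is never unanimous during the phase. The held ring then ends up split, whatever its initial state, provided that its positions $1,\dots,m$ revise in order and its positions $m+1,\dots,2m$ revise in order. Since $m\le L/4$, by \eqref{eq:poisson} each of these two conditions fails with probability at most $e^{-L/4}\le e^{-y}$.

The phase is thus successful with probability at least $1-4e^{-y}$. No consensus occurs in a successful phase, and the next phase starts with its free ring split. Therefore
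\[
\E\tau\ge L\sum_{k\ge1}(1-4e^{-y})^k=L\Big(\frac{e^y}{4}-1\Big)\ge\frac{Le^y}{5}=\frac{m^2}{40}\,\frac{e^y}{y}\ge\frac{m^2}{40}\,e^{y/2}\,.\eqno\qed
\]

\section{Proof of Proposition \ref{prop:fast}}\label{app:fast}
The network has two groups of agents that the signal switches on and off in turn, and each group drives a chain. One of the groups is always largely positive, which excludes $-\one$. Reaching $+\one$ requires almost $n$ agents to revise in order before the signal resets their chain.

Throughout, $\lambda$ is larger than a suitable absolute constant. Put
\[
q=\lceil n/\lambda\rceil\,,\qquad\ell=2\lambda^2L\,,\qquad J=\lceil\lambda^2\rceil\,.
\]
Since $\lambda\le\ln n$, we have $n/\lambda\le q\le2n/\lambda$.

\emph{The network.} Partition $\mc V$ into two \emph{groups} $S_1,S_2$ of $4q$ agents each, and two ordered \emph{chains} $B_1,B_2$ with $|B_1|=n-10q$ and $|B_2|=2q$. A chain is \emph{full} if all its agents are positive.

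The $j$-th agent of $B_k$ gives weight $5q$ to each of her $j-1$ predecessors and weight $1$ to each agent of $S_k$. Her threshold is $5q(j-1)+q$. When she revises, she becomes positive if and only if all her predecessors and at least $q$ agents of $S_k$ are positive.

An agent of $S_k$ gives weight $8q$ to each agent of $B_{3-k}$ and weight $1$ to each other agent of $S_1\cup S_2$. Her threshold may take any value in $[2q,\,8q|B_{3-k}|]$. These intervals define $\mc H$. All thresholds lie in $[1,w_i]$, so $|h_i|<w_i$ on $\mc H$.

Consider an equilibrium for some $h$ in $\mc H$, and recall \eqref{eq:threshold}. If some $S_k$ has at least $q$ positive agents, then $B_k$ is full. Hence $S_{3-k}$ is entirely positive, so $B_{3-k}$ is full, and $S_k$ is entirely positive. The equilibrium is then $+\one$. Otherwise, all chain agents are negative. Each agent $i$ of $S_1\cup S_2$ then has $w_i^+\le2q-2$, and so is negative. The equilibrium is then $-\one$. Thus the network is $h$-indecomposable for every $h$ in $\mc H$.

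\emph{The signal.} The group $S_k$ is \emph{on} if all its thresholds are at their minimum, and \emph{off} if they are all at their maximum. A revising agent of a group that is on becomes positive if at least $2q$ other agents of $S_1\cup S_2$ are positive. When $S_k$ is off, a revising agent of $S_k$ becomes positive if and only if $B_{3-k}$ is full.

Time is divided into periods $p=1,2,\dots$, each made of six phases of length $\ell\ge L$, with the following schedule:
\[
\begin{array}{c|cccccc}
\text{phase}&1&2&3&4&5&6\\\hline
S_1&\text{on}&\text{on}&\text{on}&\text{off}&\text{off}&\text{on}\\
S_2&\text{off}&\text{off}&\text{on}&\text{on}&\text{on}&\text{on}
\end{array}
\]
Initially, both groups are entirely positive and both chains are entirely negative.

\emph{Exceptional events.} Let $F_p$ be the event that some $q$ agents of $B_2$, listed in the order of the chain, revise in order during period $p$. Define:
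\begin{itemize}
\item $E^1_p$: in some phase of period $p$, at least $q$ agents do not revise;
\item $E^2_p$: $p>J$, and all of $F_{p-J},\dots,F_{p-1}$ occur;
\item $E^3_p$: some $M=n-11q$ agents of $B_1$, listed in the order of the chain, revise in order during the periods $\max\{1,p-J\},\dots,p$.
\end{itemize}
We claim that if none of $E^1_p,E^2_p,E^3_p$ occurs for $p\le N$, then no consensus occurs in the first $N$ periods.

We first exclude $-\one$. A group with more than $3q$ positive agents loses none of them while it is on. This applies to $S_1$ in phases 1--3 of the first period. Every agent of $S_2$ who revises in phase 3 therefore becomes positive, so $S_2$ has more than $3q$ positive agents at the end of that phase. It keeps them in phases 4--6. In phase 6, $S_1$ regains more than $3q$ positive agents in the same way. By induction on the period, $-\one$ is never reached.

To exclude $+\one$, call a chain \emph{reset} if fewer than $q$ of its agents are positive. We use two observations.
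\begin{enumerate}
\item[(a)] Suppose that $B_{3-k}$ is never full during the two phases of a period in which $S_k$ is off. Then $B_k$ is reset at the end of these phases. Indeed, every agent of $S_k$ who revises in them becomes negative, so fewer than $q$ agents of $S_k$ are positive throughout the second phase. Every agent of $B_k$ who revises in that phase then becomes negative.
\item[(b)] Suppose that $B_k$ is reset at time $s$ and full at time $t>s$. Then some $|B_k|-q$ of its agents, listed in the order of the chain, revise in order during $(s,t]$. Indeed, an agent who is negative at time $s$ can turn positive only when all her predecessors are positive. The first times at which such agents turn positive are therefore increasing along the chain.
\end{enumerate}
Suppose that $B_1$ is full for the first time in a period $p\le N$. If $p\le J$, then (b) with $s=0$ shows that $E^3_p$ occurs, a contradiction. If $p>J$, then, since $E^2_p$ does not occur, $F_{p'}$ fails for some $p'$ in $\{p-J,\dots,p-1\}$. The chain $B_1$ is never full in period $p'$. By (a), $B_2$ is reset at the end of phase 2 of that period. By (b) and the failure of $F_{p'}$, it is never full in phases 4 and 5. By (a) again, $B_1$ is reset at the end of phase 5. Now (b) shows that $E^3_p$ occurs, a contradiction. So $B_1$ is never full, and the claim follows.

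\emph{Probability estimates.} Since $q\ell\ge2n\lambda$, a union bound gives
\[
\P(E^1_p)\le6\cdot2^ne^{-q\ell}\le e^{-n\lambda}\,.
\]
Next, $\ell/q\le2\lambda^3e^{-\lambda}$, so by \eqref{eq:poisson},
\[
\P(F_p)\le\binom{2q}{q}\frac{(6\ell)^q}{q!}\le\Big(\frac{24e\ell}{q}\Big)^q\le e^{-q}\,.
\]
The events $F_p$ are independent, and hence $\P(E^2_p)\le e^{-qJ}\le e^{-n\lambda}$.

Finally, the time window in $E^3_p$ has length at most $6\ell(J+1)\le24\lambda^4L$, and $M\ge n-22n/\lambda\ge n/2$. Again by \eqref{eq:poisson},
\[
\P(E^3_p)\le2^n\Big(\frac{24e\lambda^4L}{M}\Big)^M\le2^n\big(\lambda^5e^{-\lambda}\big)^{n-22n/\lambda}\le\eta\,,
\]
where $\eta=\exp(-n\lambda+5n\ln\lambda+23n)$.

All three probabilities are at most $\eta$, and $\eta\le1/6$. Take $N=\lfloor1/(6\eta)\rfloor$. With probability at least $1/2$, no exceptional event occurs for $p\le N$, and then $\tau\ge6\ell N$. Therefore
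\[
\E\tau\ge3\ell N\ge\frac1{12\eta}\ge\exp(n\lambda-6n\ln\lambda)\,.\eqno\qed
\]

\end{document}
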